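# A short proof of dimensional reduction for principal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Cónsul, Biswas and García-Prada described equivariant principal bundles on $X\times G/P$ as tensor functors into quiver bundles on a projective manifold $X$. They matched the stability conditions and proved a Hitchin–Kobayashi correspondence. We give direct proofs that use no prior stability theory or gauge theory for principal bundles. They work for every compact Kähler manifold $X$.

## 1. The theorem

### Setting

All bundles are holomorphic. Let $G$ be a simply connected complex semisimple group, $P=L\ltimes R_u(P)$ a proper parabolic subgroup, and $\mathfrak u=\operatorname{Lie}R_u(P)$. Let $H$ be a connected complex reductive group with Lie algebra $\mathfrak h$ and connected centre $Z$.

Let $X$ be a compact connected Kähler manifold. Give $Y=X\times G/P$ a product Kähler metric, invariant under a maximal compact subgroup $K\subset G$. Conjugating $K$, which does not change the Kähler class, we assume that $J=K\cap P$ is maximal compact in $L$. The degree of a vector bundle is the mean value of $\operatorname{tr}(i\Lambda F)$, and $\mu=\deg/\operatorname{rk}$. We write $*$ for duals and $\dagger$ for adjoints.

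**Quiver bundles.** The vertices of the quiver $Q$ are the irreducible $L$-modules $M_\lambda$, of dimensions $n_\lambda$. The arrows $a:\lambda\to\nu$, with tail $ta=\lambda$ and head $ha=\nu$, form a basis of $\operatorname{Hom}_L(\mathfrak u\otimes M_\lambda,M_\nu)$. By Schur's lemma, a $P$-equivariant vector bundle $(V,\rho)$ on $X$ has the form
$$V=\bigoplus_\lambda V_\lambda\otimes M_\lambda,\qquad \rho(e)=\sum_a\phi_a\otimes a(e)\quad(e\in\mathfrak u),\tag{1}$$
with $\phi_a:V_{ta}\to V_{ha}$. The relations $\mathcal K$ express the identity $\rho[e,e']=[\rho e,\rho e']$ in these coordinates. Any solution integrates to a $P$-action, since $R_u(P)$ is simply connected.

Thus $(Q,\mathcal K)$-bundles, with their tensor products and duals, are $P$-equivariant bundles written in coordinates. These correspond to $G$-equivariant bundles on $Y$ by $V\mapsto\widetilde V=G\times^PV$. The inverse is restriction to $X\times\{o\}$, where $o$ is the base point of $G/P$. The same induction and restriction apply to principal bundles.

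Put $\mathcal O_\lambda=G\times^PM_\lambda$ and $\tau_\lambda=-\deg\mathcal O_\lambda$. These are the parameters $\tau'_\lambda$ of [ABG]; their expression in roots is [AG1, Lemma 4.15]. Semistability, stability and polystability of quiver bundles are defined using quiver subsheaves and the slope $\deg_\tau V/\operatorname{rk}V$, where
$$\deg_\tau V=\sum_\lambda(n_\lambda\deg V_\lambda-\tau_\lambda\operatorname{rk}V_\lambda).$$
The *vortex equations* for Hermitian metrics $h_\lambda$ on the $V_\lambda$ are
$$n_\lambda\, i\Lambda F_{h_\lambda}+\sum_{ha=\lambda}\phi_a\phi_a^\dagger-\sum_{ta=\lambda}\phi_a^\dagger\phi_a-\tau_\lambda\operatorname{Id}=0.\tag{2}$$

An *$H$-torsor* is an exact faithful $\mathbb C$-linear tensor functor $\mathcal E$ from $\operatorname{Rep}H$ to $(Q,\mathcal K)$-bundles. It is *semistable* or *polystable* if $\mathcal E(W)$ is so for every irreducible $W$.

**Principal bundles.** Call an open set *big* if its complement is analytic of codimension at least two. A principal $H$-bundle $E$ on $Y$ is *semistable* if $\deg E_B(\xi)\le0$ for every reduction $E_B$ to a proper parabolic subgroup over a big open set, and every strictly dominant character $\xi$ of $B$ trivial on $Z$. It is *stable* if these inequalities are strict.

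It is *polystable* if it reduces to a stable bundle $E_R$, where $R$ is a Levi factor of a parabolic subgroup (possibly $R=H$), and $\deg E_R(\chi)=0$ for all characters $\chi$ of $R$ trivial on $Z$.

> **Theorem.**
>
> **(A)** Taking associated bundles is an equivalence from the groupoid of $G$-equivariant principal $H$-bundles on $Y$ (equivalently, $P$-equivariant ones on $X$) to the groupoid of $H$-torsors.
>
> **(B)** Such a bundle on $Y$ is semistable, respectively polystable, if and only if its torsor is.
>
> **(C)** A torsor $\mathcal E$ is polystable if and only if $\mathcal E(\mathfrak h)$ admits a solution of (2).

### Previous work

For projective $X$ this is [ABG, Theorem 3.4, Corollary 3.5, Theorems 4.9 and 4.10]. I know of no other proof of the whole statement. That proof builds on the vector bundle case [AG1]. It obtains (A) from Nori's theorem [No], and (C) from (A) and (B). For (B) it uses:

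- the results of Anchouche–Biswas on polystability and Einstein–Hermitian connections for principal bundles [AB];
- the Ramanan–Ramanathan theorem [RR];
- Harder–Narasimhan reductions of principal bundles [AAB];
- the comparison of equivariant and ordinary polystability in [Bi].

Equivariant algebraic and complex analytic versions of Nori's theorem have since appeared in [BDP, §2] and [BO, Lemma 4.4].

### What is new

The contribution is a proof that needs neither Nori's theorem nor any of the four listed results.

- Part (C) follows from a partial trace (§3). It uses no principal bundles and is independent of (A) and (B).
- Part (A) follows from Tannaka duality at a point and Chevalley's theorem (§4), using the standard bundle of tensor isomorphisms. Projectivity is not needed.
- Part (B) follows from one minimization (§5). An equivariant polynomial of smallest normalized weight gives the slope inequality. Its derivative gives the splitting when equality holds. No metrics, instability flags or rationality of the Kähler class are needed.

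The partial trace is Serre's device for semisimple representations [Se]. Lemma 4 is a form of a theorem of Bogomolov [Bo], whose method Balaji and Parameswaran used for tensor product theorems [BP]. Our proof of that lemma uses the moment polytope of Mumford and Brion [Br] and a nearest-point choice in the spirit of Kempf [Ke].

### Inputs

The analytic input is the Donaldson–Uhlenbeck–Yau theorem [Do, UY], with its converse and uniqueness statement [Ko]:

**(DUY)** A vector bundle of degree zero on a compact Kähler manifold is polystable if and only if it has a metric with $\Lambda F=0$. All such metrics have the same Chern connection.

We also use basic facts on reflexive sheaves and the maximal destabilizing subsheaf [Ko, Ch. V], highest weight theory, and the following textbook facts.

**(T1)** If $W_0$ is a faithful module of a reductive group, every module is a summand of a finite sum of tensor spaces $W_0^{\otimes a}\otimes W_0^{*\otimes b}$ [DM, §2].

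**(T2)** $H$ is the group of tensor automorphisms of the forgetful functor on $\operatorname{Rep}H$. Every morphism between tensor functors from $\operatorname{Rep}H$ to finite-dimensional vector spaces is invertible [DM, 2.8, 1.13].

**(T3)** A closed algebraic subgroup of $\mathrm{GL}(W_0)$ is the stabilizer of a line in some $\mathrm{GL}(W_0)$-module [Hu, 11.2].

**(T4)** The regular functions on an affine $H$-variety that are invariant under a maximal unipotent subgroup form a finitely generated algebra [Gr, §9].

## 2. Vector bundles

The three lemmas of this section are known (see [AG1] for the last two). We include proofs so that no work is hidden in them.

Call a subsheaf $S$ of a semistable vector bundle $V$ *tight* if it is saturated and $\deg S=\mu(V)\operatorname{rk}S$. The *socle* of $V$ is the sum of its minimal nonzero tight subsheaves, which are exactly its stable tight subsheaves.

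**Lemma 1.** *For a semistable vector bundle $V$, the socle is tight, and the following are equivalent: $V$ is polystable; every tight subsheaf is a direct summand; the socle is a direct summand. The same holds for equivariant bundles and invariant subsheaves.*

*Proof.* Let $S,S'$ be tight. The identity
$$\deg(S\cap S')+\deg(S+S')=\deg S+\deg S'$$
and semistability show that $S\cap S'$ is tight. If $S\cap S'=0$, then $S\oplus S'$ has the same degree as its saturation, so the two agree on a big open set. Both are reflexive, so they coincide and $S\oplus S'$ is tight.

A minimal tight subsheaf therefore either lies in $S$ or can be added to it as a direct summand. Adding them one at a time shows that the socle is tight and polystable. It also shows that every tight subsheaf has a complement if $V$ is polystable. Finally, a complement to the socle is tight and contains no minimal tight subsheaf, so it is zero. ∎

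In particular, direct summands of polystable bundles are polystable.

**Lemma 2.** *For a quiver bundle $V$ we have $\deg\widetilde V=\deg_\tau V$. Moreover, $V$ is semistable, respectively polystable, if and only if the vector bundle $\widetilde V$ is.*

*Proof.* Quiver subsheaves are the $P$-invariant subsheaves $S\subset V$. The saturated ones correspond under induction to the saturated $G$-invariant subsheaves of $\widetilde V$. Indeed, one of the latter is determined by the invariant subbundle it defines over a dense open set $X'\times G/P$. It is therefore induced from the saturated image in $V$ of its restriction to $X\times\{o\}$.

Some central one-parameter subgroup of $L$ has positive weights on $\mathfrak u$. Its weights give a filtration of $\widetilde S$ with graded sheaf $\bigoplus S_\lambda\boxtimes\mathcal O_\lambda$. Hence $\deg\widetilde S=\deg_\tau S$.

The connected group $G$ preserves degrees, so it preserves the maximal destabilizing subsheaf of $\widetilde V$. This settles semistability. It also preserves the socle. If $V$ is polystable, this invariant tight subsheaf has a complement, so $\widetilde V$ is polystable.

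Conversely, let $\widetilde V$ be polystable. Choose a projection onto a given invariant tight subsheaf and average it over $K$. The result is a $K$-invariant projection, which is $G$-invariant by holomorphy. Now apply Lemma 1. ∎

For the next lemma we normalize the arrows. Let $\dagger$ be the conjugate-linear involution of $\mathfrak g$ equal to $-1$ on $\operatorname{Lie}K$, so that $\mathfrak g=\mathfrak p\oplus\mathfrak u^\dagger$. At $o$ we have $T^{0,1}=\mathfrak u$ and $T^{1,0}=\mathfrak u^\dagger$, and the conjugate of $e^\dagger$ is $-e$.

Choose a basis $e_j$ of $\mathfrak u$ for which the Kähler form satisfies $\omega(e_j^\dagger,-e_k)=i\delta_{jk}$. Fix $J$-invariant inner products on the $M_\lambda$. Take the arrows between any two vertices to be orthonormal for $\sum_j\operatorname{tr}\big(a(e_j)b(e_j)^\dagger\big)$.

**Lemma 3.** *A quiver bundle $V$ with $\deg_\tau V=0$ is polystable if and only if (2) has a solution.*

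*Proof.* Families $(h_\lambda)$ are the same as $J$-invariant metrics $h$ on $V$, or $K$-invariant metrics $\tilde h$ on $\widetilde V$.

Fix $x\in X$. Extend $\rho$ to a linear map $\sigma:\mathfrak g\to\operatorname{End}V_x$ by $\sigma(e^\dagger)=\rho(e)^\dagger$. Let $\theta$ be the Maurer–Cartan form of $K$. The connection $d+\sigma(\theta)$ on $K\times^JV_x$ is unitary. Its $(0,1)$-part kills local holomorphic sections, since these satisfy $s(gp)=p^{-1}s(g)$. It is therefore the Chern connection, and its curvature at $o$ is
$$F(u,v)=[\sigma u,\sigma v]-\sigma[u,v].$$
Consequently, along $X\times\{o\}$,
$$i\Lambda F_{\tilde h}=i\Lambda F_h+\sum_j[\rho(e_j),\rho(e_j)^\dagger]+\sigma(c),\qquad c=\sum_j[e_j^\dagger,e_j].$$
The element $c$ is $J$-invariant, so it lies in the centre of $\operatorname{Lie}L$. The same formula applied to $\mathcal O_\lambda$ shows that $c$ acts on $M_\lambda$ by $-\tau_\lambda/n_\lambda$.

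By Schur's lemma and orthonormality,
$$\sum_j a(e_j)b(e_j)^\dagger=\frac{\delta_{ab}}{n_{ha}}\operatorname{Id},\qquad \sum_j b(e_j)^\dagger a(e_j)=\frac{\delta_{ab}}{n_{ta}}\operatorname{Id}$$
whenever the compositions are defined. Substituting (1), we find that $i\Lambda F_{\tilde h}$ acts on $V_\lambda\otimes M_\lambda$ as $1/n_\lambda$ times the left side of (2). So (2) says exactly that $\Lambda F_{\tilde h}=0$.

If any metric on $\widetilde V$ has $\Lambda F=0$, its $K$-translates share one Chern connection, and so does their average. Thus it can be taken $K$-invariant. Conclude by (DUY) and Lemma 2. ∎

*Remark.* The orthonormal bases are those for which (2) is the dimensional reduction of $\Lambda F=0$. The equivalence in Lemma 3 also holds for arbitrary bases, indeed for arbitrary quivers [AG2, Theorem 3.1]. We use only its statement below, so the Theorem holds for every choice of bases.

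By Lemma 2, we may now regard each $\mathcal E(W)$ as a vector bundle on $Y$, with ordinary slope stability.

## 3. Proof of (C)

The irreducible summands of $\mathfrak h$ are self-dual, so their images under $\mathcal E$ have degree zero. Hence $\mathcal E(\mathfrak h)$ has degree zero, and it is polystable if $\mathcal E$ is. By Lemma 3, it remains to prove the converse.

Suppose $\mathcal E(\mathfrak h)$ is polystable. The equation $\Lambda F=0$ passes to sums and tensor products. By (DUY), every finite sum of tensor powers of $\mathcal E(\mathfrak h)$ is therefore polystable.

Let $W$ be irreducible and put $V=\mathcal E(W)$. The centre of $H$ acts trivially on $W\otimes W^*$, and $\mathfrak h$ is a faithful self-dual module of $H$ modulo its centre. By (T1), $V\otimes V^*$ is a summand of a sum of tensor powers of $\mathcal E(\mathfrak h)$. So it is polystable.

If $0\neq S\subset V$ is saturated, then $S\otimes V^*$ is saturated in $V\otimes V^*$ and has slope $\mu(S)-\mu(V)$. Hence $\mu(S)\le\mu(V)$. If equality holds, there is a projection $\pi$ of $V\otimes V^*$ onto $S\otimes V^*$. Its normalized partial trace
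$$\frac1{\operatorname{rk}V}\operatorname{tr}_{V^*}\pi\;:\;V\longrightarrow S$$
is the identity on $S$. By Lemma 1, $V$ is polystable. ∎

## 4. Proof of (A)

Let $\mathcal E$ be a torsor. For $y\in Y$, let $E_y$ be the set of tensor isomorphisms from the forgetful functor to $\mathcal E_y:W\mapsto\mathcal E(W)_y$.

**The set $E_y$ is nonempty.** Extend $\mathcal E_y$ to unions of finite-dimensional modules. Put $A=\mathcal E_y(\mathbb C[H])$, using right translation on $\mathbb C[H]$. This commutative algebra is nonzero because the constants are a summand of $\mathbb C[H]$. It is finitely generated because $\mathbb C[H]$ is a quotient of the symmetric algebra of a finite-dimensional module. So there is a homomorphism $A\to\mathbb C$.

The coaction $W\to W\otimes\mathbb C[H]$, $w\mapsto(h\mapsto hw)$, is equivariant when $H$ acts on the target through $\mathbb C[H]$ alone. It gives a tensor morphism $\mathcal E_y(W)\to W\otimes A\to W$. By (T2), this morphism is invertible, and $H$ acts simply transitively on $E_y$.

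**The sets $E_y$ form a holomorphic bundle.** Choose a faithful module $W_0$. By (T1) and (T3), $H$ is the stabilizer in $\mathrm{GL}(W_0)$ of a line $\ell$ in a sum $T$ of tensor spaces. A frame $q:W_0\to\mathcal E(W_0)_y$ induces an isomorphism $q_T:T\to\mathcal E(T)_y$. Put
$$\beta(q)=q_T^{-1}\big(\mathcal E(\ell)_y\big)\in\mathbb P(T).$$
This map on the frame bundle is holomorphic and $\mathrm{GL}(W_0)$-equivariant. It equals $\ell$ on the frames coming from $E_y$. It is therefore a submersion onto the orbit $\mathrm{GL}(W_0)/H$ on each fibre, and $E=\beta^{-1}(\ell)$ is a holomorphic principal $H$-bundle with fibres $E_y$. The action of $G$ on frames preserves $\beta$, so it restricts to $E$.

**The constructions are inverse.** Evaluation $E\times^HW\to\mathcal E(W)$ is a $G$-equivariant tensor isomorphism. It is holomorphic for tensor spaces, hence for all $W$ by (T1). If $\mathcal E$ came from a principal bundle $E'$, then $p\mapsto(w\mapsto[p,w])$ identifies $E'$ with $E$. Both identifications are natural. ∎

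## 5. Proof of (B)

We must show that a principal $H$-bundle $E$ on $Y$ is semistable, respectively polystable, exactly when $E(W)=E\times^HW$ is so for all irreducible $W$. Equivariance plays no further role.

Let $W_\xi$ be the irreducible module with highest weight $\xi$ and highest weight vector $v_\xi$. The stabilizer $B$ of $\mathbb Cv_\xi$ is the parabolic subgroup for which $\xi$ is strictly dominant. The cone $C_\xi=H\cdot\mathbb Cv_\xi$ is closed, with projectivization $H/B$.

Call a saturated rank-one subsheaf $N\subset E(W_\xi)$ a *highest line* if its sections take values in $E\times^HC_\xi$. Reductions to $B$ over big open sets correspond to highest lines, by $N=E_B(\xi)$. Here a line subbundle over a big open set extends to a subsheaf by Levi's extension theorem for meromorphic functions.

Put $d=\dim W_\xi$. In additive notation, the character $d\xi-\det W_\xi$ of $B$ is strictly dominant and trivial on $Z$. It equals $d\xi$ if $\xi$ is already trivial on $Z$. So $E$ is semistable if and only if
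$$\deg N\le\mu(E(W_\xi))\quad\text{for all }\xi\text{ and all highest lines }N.\tag{3}$$
It is stable if and only if, in addition, equality occurs only when $\dim W_\xi=1$.

### A minimal covariant

A *covariant* is an $H$-equivariant homogeneous polynomial map of positive degree.

**Lemma 4.** *Let $\Gamma\neq\{0\}$ be an irreducible closed $H$-invariant cone in a module $W'$. There is a covariant $f:W'\to W_\xi$, for some $\xi$, with $\{0\}\ne f(\Gamma)\subset C_\xi$.*

*Proof.* A covariant of degree $k$ into $W_\xi$ that is nonzero on $\Gamma$ exists exactly when $\mathbb C[\Gamma]$ contains a lowest weight vector of degree $k$ and weight $-\xi$. By (T4), the lowest weight vectors span a finitely generated domain. Hence the ratios $\xi/k$ that occur are exactly the rational points of a nonempty rational polytope.

Fix a rational Weyl-invariant inner product on weights. The point of the polytope nearest to $0$ is rational, being the projection of $0$ onto the affine span of a face. We can therefore choose $f$, nonzero on $\Gamma$, with $|\xi|/k$ minimal.

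The weights of $W_\xi$ have norm at most $|\xi|$, with equality only on the Weyl orbit of $\xi$. By strict convexity of the norm, $\operatorname{Sym}^nW_\xi$ is the sum of one copy of $W_{n\xi}$ and of modules $W_\eta$ with $|\eta|<n|\xi|$. Each $W_\eta$-component of $w\mapsto f(w)^n$ is a covariant of degree $nk$. By minimality, it vanishes on $\Gamma$.

Thus, for $w\in\Gamma$ and every $n\geq1$,
$$f(w)^n\in W_{n\xi}=\operatorname{span}\{v^n:v\in C_\xi\}.$$
So every homogeneous polynomial vanishing on $C_\xi$ vanishes at $f(w)$, and $f(w)\in C_\xi$. ∎

### From $E$ to its associated bundles

Let $E$ be semistable, $W$ irreducible and $V=E(W)$. Let $S\subset V$ be saturated of rank $r>0$. Its determinant line bundle $D$ maps to $\wedge^rV$, giving a holomorphic map $E\times_YD\to\wedge^rW$. The source is a connected manifold, so the Zariski closure $\Gamma$ of the image is irreducible. It is also a nonzero $H$-invariant cone.

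Lemma 4 provides a covariant $f$ of some degree $k$. It induces a nonzero map $D^k\to E(W_\xi)$, whose saturated image $N$ is a highest line. Since $Z$ acts trivially on $W_\xi^*\otimes W^{\otimes kr}$, that module has trivial determinant. Hence $\mu(E(W_\xi))=kr\,\mu(V)$, and (3) gives
$$k\deg S=\deg D^k\le\deg N\le\mu(E(W_\xi))=kr\,\mu(V).\tag{4}$$
So $V$ is semistable.

Now let $E$ be stable and $S$ tight. Both inequalities in (4) are equalities. The second forces $\dim W_\xi=1$, and the first then shows that $D^k\to E(W_\xi)$ vanishes nowhere.

On the big open set where $S$ is a subbundle, define
$$\varpi:\wedge^rV\to D,\qquad \varpi(t)=\frac{df_s(t)}{k\,f(s)}\,s,$$
where $s$ is a local generator of $D$ and $df_s$ is the fibrewise derivative at $s$. By homogeneity, $\varpi$ is independent of $s$. By Euler's identity, it is the identity on $D$. Therefore
$$V\longrightarrow\operatorname{Hom}(\wedge^{r-1}S,D)=S,\qquad v\longmapsto\varpi(v\wedge\,\cdot\,),$$
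is the identity on $S$. By Hartogs' theorem it extends to an endomorphism of $V$ over $Y$. Its image lies in $S$ because $V/S$ is torsion-free. So $S$ is a summand, and $V$ is polystable by Lemma 1.

Finally, let $E$ be polystable, with stable reduction $E_R$. Decompose $W=\bigoplus W_j$ into irreducible $R$-modules. Each $E_R(W_j)$ is polystable by the stable case. Each has slope $\mu(V)$, because the character $\det(W_j\otimes W^*)$ of $R$ is trivial on $Z$. So $V$ is polystable.

### From the associated bundles to $E$

If $E(W)$ is semistable for every irreducible $W$, then (3) holds and $E$ is semistable.

Suppose all these bundles are polystable. We claim that *either $E$ is stable or it reduces to a proper Levi subgroup.*

If $E$ is not stable, some highest line $N\subset E(W_\xi)$ with $\dim W_\xi>1$ is tight. Choose a projection $\pi$ onto $N$. As a summand, $N$ is a subbundle, so it defines a reduction $E_B$ over all of $Y$. Define an $H$-equivariant holomorphic map
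$$m:E\to\mathfrak h^*,\qquad m(p)(x)=\operatorname{tr}_{W_\xi}\big(p^{-1}\pi p\circ x\big).$$
For $p\in E_B$, the operator $p^{-1}\pi p$ projects onto $\mathbb Cv_\xi$. Hence $m(p)$ restricts to $\xi$ on $\mathfrak b=\operatorname{Lie}B$.

Identify $\mathfrak h^*$ with $\mathfrak h$ by a nondegenerate invariant symmetric form, and let $z$ be the element of the Cartan subalgebra corresponding to $\xi$. Then $m(E_B)\subset z+\mathfrak n$, where $\mathfrak n=\mathfrak b^\perp=\operatorname{Lie}R_u(B)$.

By strict dominance, the centralizer $R$ of $z$ is a Levi factor of $B$, and $\operatorname{ad}z$ is invertible on $\mathfrak n$. The $R_u(B)$-orbit of $z$ is thus open in $z+\mathfrak n$. Orbits of unipotent groups on affine varieties are closed, so it is all of $z+\mathfrak n$. Hence $m$ takes values in $H\cdot z=H/R$, and $m^{-1}(z)$ is a reduction to $R$. This proves the claim.

Now choose a Levi reduction $E_R$ with $\dim R$ minimal, allowing $R=H$. By (T1), each irreducible $R$-module is a summand of an irreducible $H$-module, so its associated bundle is polystable. The claim applies to $E_R$, and minimality shows that $E_R$ is stable.

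If $R\neq H$, let $B^\pm$ be opposite parabolic subgroups with Levi factor $R$. Let $\chi$ be a character of $R$ that is trivial on $Z$ and strictly dominant for $B^+$. Then $-\chi$ is strictly dominant for $B^-$, so semistability of $E$ gives $\deg E_R(\chi)=0$. Such $\chi$ span over $\mathbb Q$ the characters of $R$ trivial on $Z$. Hence $E$ is polystable. ∎
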